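\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title[Sharp thresholds for absolute continuity]{Sharp entropy thresholds for absolutely continuous self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion for the absolute continuity of a homogeneous self-similar measure on $\R^d$ with arbitrary real parameters. It involves the contraction ratio $\lambda$ and the entropy of the first $n$ digits at scale $M^{-n}$. It improves Kittle's criterion for all values of the parameters, and its constant is optimal. On the line we find how large this entropy can be for a singular measure. As $M\to\infty$, the answer is $(\frac1{2\kappa}+o(1))(\log\log M)^2$, where $\kappa$ is an explicit constant which is finite exactly when $1/\lambda$ is a Pisot number. When $1/\lambda$ is an integer we estimate the threshold over the whole range of $M$.
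\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Statement of results for Bernoulli convolutions}

This paper asks how much entropy a self-similar measure needs, in terms of its rate of separation, in order to be absolutely continuous. We prove sufficient conditions which do not require the parameters to be algebraic, and we construct singular measures which match them. We begin with what the conditions say about Bernoulli convolutions.

\begin{defi}[Bernoulli convolution]
For $\lambda\in(0,1)$, let $\mu_\lambda$ be the law of $\sum_{n\ge0}\pm\lambda^n$, where the signs are independent and unbiased.
\end{defi}

\begin{defi}[Separated parameter]
We call $\lambda$ \emph{$M$-separated} if, for all large $n$, every non-zero polynomial $f$ of degree less than $n$ with coefficients $0,\pm1$ satisfies $|f(\lambda)|\ge M^{-n}$.
\end{defi}

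\begin{theo}\label{theo:bernoulli}
There is an absolute constant $c>0$ with the following property. Let $M\ge2$, let $\lambda\in(\frac12,1)$ be $M$-separated and put $k=\log M/\log\lambda^{-1}$. Then $\mu_\lambda$ is absolutely continuous if
\begin{equation}\label{eq:b1}
\log M-\log2<\frac{k-1-\log k}{\lceil\log4/\log\lambda^{-1}\rceil},
\end{equation}
or if $M\ge100$ and
\begin{equation}\label{eq:b2}
1-\lambda<c\,\frac{\log\log\log M}{(\log\log M)^2}.
\end{equation}
\end{theo}

As $\lambda\to1$, condition \eqref{eq:b1} allows $M$ up to about $12.03$, whereas Kittle's criterion \cite{Kit} allows $M$ up to about $2.054$. Condition \eqref{eq:b2} enlarges the range $1-\lambda<c(\log\log M)^{-2}$ of Kittle and Kogler \cite{KK} by an unbounded factor. For algebraic $\lambda$ more is known, as we recall below. The theorem is therefore of interest for transcendental $\lambda$, although we do not verify its hypothesis for any specific such number. Our main results are the general statements of Section \ref{sec:general}.

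\subsection{Review of existing literature}

We refer to \cite{PSS} for the early history. Erd\H{o}s \cite{Erd} showed that $\mu_\lambda$ is singular when $\lambda^{-1}$ is a Pisot number in $(1,2)$, and singular examples of other kinds have been announced in \cite{OAI}. Solomyak \cite{Sol} proved absolute continuity for almost every $\lambda\in(\frac12,1)$. Shmerkin \cite{Shm}, using the work of Hochman \cite{Hoc}, showed that the exceptional set has dimension zero. Criteria for individual algebraic parameters were found by Garsia \cite{Gar} and Varj\'u \cite{Var}.

The work closest to ours is that of Kittle \cite[Theorem 1.13]{Kit}. Consider a homogeneous system $F$ on $\R^d$ with contraction ratio $\lambda$, Garsia entropy $h_F$ and splitting rate $M_F$. He proved that its self-similar measure is absolutely continuous if
\begin{equation}\label{eq:kittle}
(d\log M_F-h_F)(\log M_F)^2<\tfrac1{27}(\log M_F-\log\lambda^{-1})^3\lambda^2.
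\end{equation}
Kittle and Kogler \cite[Theorem 1.4]{KK} treated inhomogeneous systems. For a homogeneous system on the line their condition is
\begin{equation}\label{eq:KK}
\frac{h_F}{\log\lambda^{-1}}>C\Big(\max\Big\{1,\log\frac{\log M_F}{h_F}\Big\}\Big)^2,
\end{equation}
where $C$ depends on a lower bound for the weights. They also proved that an absolutely continuous self-similar measure has a density in $L^p$ for some $p>1$ \cite{KKp}. This applies to all the absolutely continuous measures below.

For algebraic parameters there has been much recent progress. Cheng, Fang, Ma and Zhang \cite{CFMZ1,CFMZ2} proved that if $\lambda^{-1}\in(1,2)$ is algebraic and not a Salem number, then a biased or unbiased Bernoulli convolution is absolutely continuous exactly when its Garsia entropy exceeds $\log\lambda^{-1}$. See \cite[Section 1.4]{CFMZ2} for related work of Cohen, of Hokanson, and of Kittle and Kogler. No such statement holds for arbitrary real translations. Simon and V\'ag\'o \cite{SV} found singular homogeneous measures with similarity dimension greater than one and no exact overlaps; see also Nazarov, Peres and Shmerkin \cite{NPS}. So some hypothesis on separation is needed, and our aim is to find the correct one.

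\subsection{Statement of results for more general self-similar measures}\label{sec:general}

\begin{defi}[Homogeneous system]
A \emph{homogeneous system} $F$ on $\R^d$ consists of finitely many maps $x\mapsto Ax+a_i$ with probabilities $p_i$, where $A=\lambda U$, $\lambda\in(0,1)$ and $U$ is orthogonal. Let $X_0,X_1,\dots$ be independent, each equal to $a_i$ with probability $p_i$, and put $Y_n=\sum_{i<n}A^iX_i$. The \emph{self-similar measure} $\mu_F$ is the law of $Y_\infty$.
\end{defi}

We write $H$ for Shannon entropy, and $H(Y;r)=H(\lfloor Y/r\rfloor)$, with the integer part taken in each coordinate.

\begin{defi}[Entropy and separation]
The \emph{Garsia entropy} of $F$ is $h_F=\lim\frac1nH(Y_n)$. The \emph{splitting rate} is $M_F=\limsup\Delta_n^{-1/n}$, where $\Delta_n$ is the least distance between two distinct values of $Y_n$. For $M>1$, the \emph{entropy at rate $M$} is
\[
h_F(M)=\liminf_{n\to\infty}\frac1nH(Y_n;M^{-n}).
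\]
\end{defi}

Clearly $h_F(M)=h_F$ for $M>M_F$. Also $0\le h_F(M')-h_F(M)\le d\log(M'/M)$ for $M'\ge M$. Hence
\begin{equation}\label{eq:resolved}
h_F(M)=h_F\quad\text{whenever }M\ge M_F.
\end{equation}
So each criterion below contains a criterion in terms of $h_F$ and $M_F$. Throughout the paper $M>\lambda^{-1}$ and
\[
\theta=\lambda^{-1},\qquad\chi=\log\theta,\qquad k=\frac{\log M}{\chi}>1,\qquad L=\Big\lceil\frac{\log4}{\chi}\Big\rceil.
\]

\begin{theo}\label{theo:main}
Let $F$ be a homogeneous system on $\R^d$. If
\begin{equation}\label{eq:main}
d\log M-h_F(M)<\frac{k-1-\log k}{L}
\end{equation}
for some $M>\lambda^{-1}$, then $\mu_F$ is absolutely continuous.
\end{theo}

Since $k-1-\log k\ge(k-1)^2/(2k)$ and $L\chi\le\log(4/\lambda)$, we obtain the following.

\begin{coro}
If $\lambda^{-1}<M_F<\infty$ and
\[
(d\log M_F-h_F)\log M_F<\frac{(\log M_F-\log\lambda^{-1})^2}{2\log(4/\lambda)},
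\]
then $\mu_F$ is absolutely continuous.
\end{coro}

Condition \eqref{eq:kittle} forces $M_F>\lambda^{-1}$. The corollary allows $d\log M_F-h_F$ to be larger than \eqref{eq:kittle} does by the factor
\[
\frac{27\log M_F}{2\lambda^2\log(4/\lambda)(\log M_F-\log\lambda^{-1})}.
\]
This always exceeds $9$, and it tends to infinity as $\lambda\to0$ or as $M_F\to\lambda^{-1}$.

On the line we can do better when $k$ is large. The answer involves the following constant.

\begin{defi}
Let
\[
\kappa(\lambda)=\inf_{\omega\ne0}\sum_{j\in\Z}4\sin^2(\pi\omega\theta^j)\in(0,\infty].
\]
\end{defi}

By a theorem of Pisot, recalled in Section \ref{sec:examples}, $\kappa(\lambda)$ is finite if and only if $\theta$ is a Pisot number. We count the integers $2,3,\dots$ as Pisot numbers.

\begin{theo}\label{theo:line}
Let $F$ be a homogeneous system on $\R$. Then $\mu_F$ is absolutely continuous in each of the following cases.
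\begin{enumerate}
\item $k\le\theta^2$ and $\log M-h_F(M)<\frac12k(\log k-7)$.
\item $k\ge\theta^2$ and $h_F(M)>\frac12\theta^2\big(3+\log(k/\theta^2)\big)^2$.
\item $h_F(M)>\frac1{2K}(\log k)^2+C(1+\log k)$. Here $K$ is any number in $(0,\kappa(\lambda))$, and $C$ depends only on $\lambda$ and $K$.
\item $\lambda\ge\lambda_0$, $k\ge2$ and
\[
\frac{h_F(M)}{\chi}>C\log k\,\Big(1+\frac{\log k}{\log\chi^{-1}}\Big).
\]
Here $\lambda_0<1$ and $C$ are absolute constants.
\end{enumerate}
\end{theo}

In contrast to \eqref{eq:KK}, no constant depends on the weights or on the number of maps. To say how sharp these results are, we name the best possible bounds.

\begin{defi}[Thresholds]
Consider the homogeneous systems $F$ on $\R$ with contraction ratio $\lambda$ for which $\mu_F$ is singular and $M_F<\infty$. Let $h^*(\lambda,M)$ be the supremum of $h_F(M)$ over these systems. Let $h^\dagger(\lambda,M)$ be the supremum of $h_F$ over those with $M_F\le M$.
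\end{defi}

By \eqref{eq:resolved} we have $h^\dagger\le h^*$.

\begin{theo}\label{theo:pisot}
For every $\lambda\in(0,1)$,
\[
\lim_{M\to\infty}\frac{h^*(\lambda,M)}{(\log\log M)^2}=\frac1{2\kappa(\lambda)}
\qquad\text{and}\qquad
\liminf_{M\to\infty}\frac{h^\dagger(\lambda,M)}{(\log\log M)^2}\ge\frac1{4\kappa(\lambda)}.
\]
In particular, both thresholds have order $(\log\log M)^2$ if $\lambda^{-1}$ is a Pisot number, and both are $o((\log\log M)^2)$ otherwise.
\end{theo}

\begin{theo}\label{theo:integer}
Let $q\ge2$ be an integer and write $h^*=h^*(1/q,M)$.
\begin{enumerate}
\item If $q\ge4$ is fixed and $k\to1$, then $\log M-h^*\sim k-1-\log k$.
\item If $1<k\le q^2$, then $h^*=\log M-\frac12k\log k+O(k)$.
\item If $k\ge q^2$, then $h^*\asymp q^2\big(\log(2k/q^2)\big)^2$.
\end{enumerate}
The implied constants in (2) and (3) are absolute.
\end{theo}

By (1), Theorem \ref{theo:main} becomes false if the right hand side of \eqref{eq:main} is multiplied by any constant greater than $1$.

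\begin{rema}
Three questions remain open. We do not find $h^*$ exactly for a fixed value of $k$. For $h^\dagger$ our asymptotic bounds differ by a factor of $2$. Finally, for transcendental $\lambda$ it may be that $M_F<\infty$ and $h_F>\chi$ already imply absolute continuity. We neither prove nor disprove this.
\end{rema}

\subsection{Outline of proof}

We keep the plan of \cite{Var,Kit}. The measure $\mu_F$ is a convolution of pieces, each made from an interval of digits, and entropy shows that many disjoint pieces are smooth at a given scale. As in the variance summation method of \cite{KK}, we condition each piece on its approximate position. Those papers measure smoothness by entropy, variance or an $L^1$ quantity called detail. To avoid losing constants we use the mean square of a Fourier coefficient of the conditioned piece. This quantity is exactly submultiplicative.

In Section \ref{sec:detail} we introduce a quadratic version of detail. It shows that $\mu_F$ is absolutely continuous as soon as these mean squares are at most $N^{-1-\eps}$ at scale $\lambda^N$. In Section \ref{sec:pieces} we deduce our key statement. If $\mu_F$ is not absolutely continuous, then at some frequency the mean square for $Y_n$ at scale $\lambda^{yn}$ is at least $1-1/y$, on average over $y$. In Section \ref{sec:entropy} we show in three ways that large Fourier coefficients force small entropy. The first uses Riesz products, and the second is a form of the Erd\H{o}s--Kahane rounding argument (see \cite{PSS}). Section \ref{section:proofs} sums these bounds over the scales.

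The singular examples are in Section \ref{sec:examples}. As in \cite{NPS,SV}, they come from translations which are well approximated by resonant ones. Here the approximations are spaced so as to achieve the critical value $1-1/y$.

\section{Quadratic detail}\label{sec:detail}

Write $e(x)=e^{2\pi ix}$ and $\hat\sigma(\xi)=\int e(-\langle\xi,x\rangle)\,d\sigma(x)$. Let $P_t(x)=c_dt(t^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel, and let $\A=\{\xi:\lambda\le|\xi|\le\theta\}$. We call $\psi$ a \emph{test function} if $\hat\psi$ is smooth and supported in $\A$. We write $\|\psi\|_{(m)}$ for the $C^m$ norm of $\hat\psi$, so that
\begin{equation}\label{eq:decay}
|\psi(x)|\le C\|\psi\|_{(m)}(1+|x|)^{-m}.
\end{equation}
In this section $m\ge d+1$, and constants may depend on $d$, $\lambda$ and $m$.

\begin{defi}[Quadratic detail]
For a probability measure $\nu$ and a test function $\psi$, let
\[
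\D(\nu;\psi)=\int_{\R^d}\frac{|\nu*\psi|^2}{\nu*P_1}\,dx.
\]
\end{defi}

\subsection{No increase under convolution}

\begin{lemm}\label{lemm:convex}
The quantity $\D(\nu;\psi)$ is convex in $\nu$, and its square root is a seminorm in $\psi$. For probability measures $\nu$ and $\nu'$ we have
\[
\D(\nu*\nu';\psi)\le\D(\nu;\psi)\le C\|\psi\|_{(m)}^2.
\]
\end{lemm}

\begin{proof}
The square root is a weighted $L^2$ norm of $\nu*\psi$. The function $(a,b)\mapsto|a|^2/b$ is convex for $b>0$, and $\D$ is unchanged when $\nu$ is translated. This gives convexity and the first inequality. In particular $\D(\nu;\psi)\le\int|\psi|^2/P_1$, and \eqref{eq:decay} gives the second inequality.
\end{proof}

\subsection{Quantitative decrease under convolution}

\begin{defi}[Local Fourier coefficient]
Let $\nu$ be a finitely supported probability measure, let $\rho\ge0$ and let $\Omega\subset\R^d$. Put
\[
\Lambda_\rho(\nu;\Omega)=\inf\ \sup_{\xi\in\Omega}\sum_\alpha p_\alpha|\hat\sigma_\alpha(\xi)|^2.
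\]
The infimum is over all finite convex combinations $\nu=\sum p_\alpha\sigma_\alpha$ of probability measures whose supports have diameter at most $\rho$. We write $\Lambda_\rho(\nu;\xi)$ when $\Omega=\{\xi\}$.
\end{defi}

This lies in $[0,1]$ and is non-increasing in $\rho$. Convolving two decompositions gives
\begin{equation}\label{eq:submult}
\Lambda_{\rho+\rho'}(\nu*\nu';\Omega)\le\Lambda_\rho(\nu;\Omega)\Lambda_{\rho'}(\nu';\Omega).
\end{equation}
Each $|\hat\sigma_\alpha|^2$ is $2\pi\rho$-Lipschitz. So if $\Omega$ is a ball with centre $\xi$ and radius $r$, then
\begin{equation}\label{eq:lip}
\Lambda_\rho(\nu;\Omega)\le\Lambda_\rho(\nu;\xi)+2\pi\rho r.
\end{equation}

\begin{lemm}\label{lemm:local}
If $\rho\ge1$ and $\psi$ is a test function with $\hat\psi$ supported in $\Omega$, then
\[
\D(\nu;\psi)\le C\|\psi\|_{(m)}^2\big(\rho^{d+1}\Lambda_\rho(\nu;\Omega)+\rho^{2d+1-2m}\big).
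\]
\end{lemm}

\begin{proof}
Let $\sigma$ be a probability measure supported in $\{|x|\le\rho\}$. Then $\sigma*P_1(x)\ge c(\rho+|x|)^{-d-1}$. We use Plancherel's theorem on $|x|\le2\rho$ and \eqref{eq:decay} on $|x|>2\rho$. This gives
\[
\D(\sigma;\psi)\le C\rho^{d+1}\int|\hat\sigma|^2|\hat\psi|^2+C\|\psi\|_{(m)}^2\rho^{2d+1-2m}.
\]
Apply this to a translate of each $\sigma_\alpha$ and use convexity.
\end{proof}

\subsection{Sufficiency for absolute continuity}

Let $\mu_N$ denote the law of $A^{-N}Y_\infty$. The next lemma takes the place of \cite[Lemma 1.18]{Kit}. Its point is that the \emph{squares} of the oscillations of $\mu_F$ need only be summable.

\begin{lemm}\label{lemm:suff}
Suppose that there are $\eps>0$, $m$ and $C$ such that $\D(\mu_N;\psi)\le C\|\psi\|_{(m)}^2N^{-1-\eps}$ for all $N\ge1$ and all test functions $\psi$. Then $\mu_F$ is absolutely continuous.
\end{lemm}

\begin{proof}
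Let $u(x,t)=\mu_F*P_t(x)$, let $\nabla$ be the gradient in $(x,t)$, and put
\[
I(t)=t^2\int\frac{|\nabla u|^2}{u}\,dx.
\]
We first show that $I(t)\le CN^{-1-\eps}$ for $t\in(\lambda^{N+1},\lambda^N]$ and $N\ge1$.

Let $\partial$ be one of the $d+1$ partial derivatives. The Fourier transform of $\partial P_t$ is $\ell(\xi)e^{-2\pi t|\xi|}$, where $\ell(\xi)$ is $2\pi i\xi_r$ or $-2\pi|\xi|$. Choose a smooth radial $\varphi$ supported in $\A$ with $\sum_{j\in\Z}\varphi(\lambda^j\xi)=1$ for $\xi\ne0$. Inserting this sum into the Fourier integral gives $t\,\partial u(\cdot,t)=\sum_jg_j$ pointwise.

Put $s=t\theta^j$. The substitution $x=A^jx'$ gives
\[
\int\frac{|g_j(x)|^2}{u(x,\lambda^j)}\,dx=\D(\mu_j;\psi),\qquad\text{where }\hat\psi(\xi)=s\,\ell(U^j\xi)e^{-2\pi s|\xi|}\varphi(\xi).
\]
Here $\|\psi\|_{(m)}\le Cse^{-\lambda s}$. From the formula for the Poisson kernel we have $u(x,t)\ge\min\{s,s^{-d}\}u(x,\lambda^j)$. Put $b_j=\max\{j,1\}^{-(1+\eps)/2}$. Using the hypothesis for $j\ge1$ and Lemma \ref{lemm:convex} for $j\le0$, we get
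\[
\Big(\int\frac{|g_j(x)|^2}{u(x,t)}\,dx\Big)^{1/2}\le C\max\{s^{-1/2},s^{d/2}\}se^{-\lambda s}b_j\le C\lambda^{|N-j|/2}b_j.
\]
Summing over $j$ proves the bound on $I(t)$. Hence $\int_0^1I(t)\,dt/t<\infty$.

Now let $E(t)=\int u\log u\,dx$. Since $u$ is harmonic, the Laplacian of $u\log u$ in $(x,t)$ is $|\nabla u|^2/u$. Locally uniformly in $t>0$, the function $u$ is comparable to $(1+|x|)^{-d-1}$ and its derivatives are $O(u)$. So we may integrate in $x$ to get $E''(t)=I(t)/t^2$. Therefore
\[
E(t)=E(1)+(t-1)E'(1)+\int_t^1(s-t)\frac{I(s)}{s^2}\,ds
\]
is bounded for $0<t\le1$. Outside a fixed ball, $u(x,t)\le C|x|^{-d-1}$ for these $t$. It follows that $\int u\log^+u\,dx$ is bounded too. Thus the functions $u(\cdot,t)$ are uniformly integrable, and their weak limit $\mu_F$ is absolutely continuous.
\end{proof}

\section{Local Fourier coefficients of pieces}\label{sec:pieces}

For integers $0\le a\le b$, let the \emph{piece} $\nu_{a,b}$ be the law of $\sum_{a<i\le b}A^{-i}X_i$. Then $\nu_{0,b}=\nu_{0,a}*\nu_{a,b}$ and $\mu_N=\nu_{0,N}*\mu_F$. For $j\ge n$ the law of $A^{-j}Y_n$ is $\nu_{j-n,j}$.

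Given $\rho$ and $\xi$, we write
\[
\Lambda(n,j)=\Lambda_\rho(\nu_{j-n,j};\xi)\qquad\text{and}\qquad\xi_j=(A^{-j})^T\xi.
\]
Suppose that the values of $Y_n$ are partitioned into cells of diameter at most $\rho\lambda^j$. Let $\sigma$ be the law of $Y_n$ conditioned on the cell in which it lies. By the definition of $\Lambda_\rho$,
\begin{equation}\label{eq:cond}
\E|\hat\sigma(\xi_j)|^2\ge\Lambda(n,j).
\end{equation}

\begin{prop}\label{prop:key}
Suppose that $\mu_F$ is not absolutely continuous. Let $k>1$, let $\rho,\eps>0$ and let $w:[1,k]\to[0,\infty)$ be continuous. Then there is $\xi\in\A$ such that for infinitely many $n$,
\begin{equation}\label{eq:key}
\frac1n\sum_{n<j\le kn}w(j/n)\big(1-\Lambda(n,j)\big)\le\int_1^k\frac{w(y)}y\,dy+\eps.
\end{equation}
\end{prop}

\begin{proof}
Let $\eta>0$ be small and put $\gamma=\eta/(2d+2)$. Cover $\A$ by finitely many open balls of radius $\eta/(2\pi\rho)$ with centres in $\A$, and fix a smooth partition of unity subordinate to them.

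Suppose that for each of these balls $\Omega$ we had $\Lambda_{N^\gamma}(\nu_{0,N};\Omega)\le N^{-1-\eta}$ for all large $N$. Split a test function using the partition of unity, and apply Lemmas \ref{lemm:convex} and \ref{lemm:local} with $m$ large. This gives $\D(\mu_N;\psi)\le C\|\psi\|_{(m)}^2N^{-1-\eta/2}$, contrary to Lemma \ref{lemm:suff}. So there is a ball $\Omega$, with centre $\xi$, such that
\[
V(b)=-\log\Lambda_{b^\gamma}(\nu_{0,b};\Omega)
\]
satisfies $V(N)<(1+\eta)\log N$ for infinitely many $N$.

By \eqref{eq:submult}, $V$ is non-decreasing, and so it is finite and non-negative. Extend it to real arguments by $V(x)=V(\lfloor x\rfloor)$. If $n$ is large and $n<j\le kn$, then $j^\gamma-(j-n)^\gamma\ge\rho$. So \eqref{eq:submult} and \eqref{eq:lip} give
\[
\Lambda(n,j)\ge e^{V(j-n)-V(j)}-\eta.
\]

For $y\in[1+2\eta,k]$ and $s>0$ put
\[
G(s,y)=V((y+\eta)s)-V((y-1-\eta)s).
\]
If $s$ is large, $n=\lfloor s\rfloor$ and $j=\lceil yn\rceil$, then $V(j)-V(j-n)\le G(s,y)$. Write $\Sigma(n)$ for the left hand side of \eqref{eq:key}. It follows that if $s_0$ is large enough, then for all $s\ge s_0$,
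\begin{equation}\label{eq:Sigma}
\Sigma(\lfloor s\rfloor)\le\int_{1+2\eta}^kw(y)\big(1-e^{-G(s,y)}\big)\,dy+C\eta,
\end{equation}
where $C$ depends only on $w$ and $k$.

Take a large $N$ with $V(N)<(1+\eta)\log N$ and let $s_1=N/(k+\eta)$. For $0<b<a\le k+\eta$ we have
\[
\int_{s_0}^{s_1}\big(V(as)-V(bs)\big)\frac{ds}s\le\int_{bs_1}^{as_1}V(t)\frac{dt}t\le V(N)\log\frac ab.
\]
So the mean of $G(s,y)$ over $[s_0,s_1]$ with respect to $ds/s$ is at most $(1+2\eta)\log\frac{y+\eta}{y-1-\eta}$. Average \eqref{eq:Sigma} in the same way and apply Jensen's inequality. We find $s\ge s_0$ with
\[
\Sigma(\lfloor s\rfloor)\le\int_{1+2\eta}^kw(y)\Big(1-\Big(\frac{y-1-\eta}{y+\eta}\Big)^{1+2\eta}\Big)dy+C\eta.
\]
The right hand side tends to $\int_1^kw(y)\,dy/y$ as $\eta\to0$. Since $s_0$ may be taken arbitrarily large, this proves the proposition.
\end{proof}

\section{Bounding entropy using Fourier coefficients}\label{sec:entropy}

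A \emph{grid of mesh $r$} is a translate of the partition of $\R^d$ into half-open cubes of side $r$. In this section $\sigma$ is a probability measure. We use Gibbs' inequality
\begin{equation}\label{eq:gibbs}
H(p)+\sum_ip_ig_i\le\log\sum_ie^{g_i},
\end{equation}
which holds for a probability vector $p$ and real numbers $g_i$. The first lemma is efficient when the Fourier coefficients are small.

\begin{lemm}\label{lemm:riesz}
Let $\sigma$ be supported in a unit cube in $\R^d$. Let $\zeta_1,\dots,\zeta_J\in\R^d$ satisfy $|\zeta_j|=c\theta^j$ for some $c\in[\lambda,\theta]$. Then the entropy of $\sigma$ in any grid of mesh $\lambda^J$ is at most
\[
dJ\chi-\frac1L\sum_{j=1}^J|\hat\sigma(\zeta_j)|^2+C,
\]
where $C$ depends only on $d$ and $\lambda$.
\end{lemm}

\begin{proof}
Put $r_j=|\hat\sigma(\zeta_j)|$. Let $\mathcal J$ be the residue class modulo $L$ in $\{1,\dots,J\}$ on which $\sum r_j^2$ is largest. Choose $u_j(x)=\cos(2\pi\langle\zeta_j,x\rangle+\phi_j)$ with $\int u_j\,d\sigma=r_j$, and let $g=\sum_{j\in\mathcal J}2r_ju_j$. The function $g$ is $C\theta^J$-Lipschitz, so it varies by $O(1)$ on each cell. By \eqref{eq:gibbs}, the entropy is at most
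\[
dJ\chi-2\sum_{\mathcal J}r_j^2+\log\int_Be^g\,dx+C,
\]
where $B$ is the concentric cube of side $3$. It suffices to show that $\int_Be^g\le C\exp(\sum_{\mathcal J}r_j^2)$.

Let $T_j$ be the polynomial of degree at most $3$ which agrees with $e^{2r_ju}$ at $u=\pm1$ and to first order at $u=0$. The error formula for Hermite interpolation shows that $e^{2r_ju}-T_j(u)$ is a non-negative multiple of $u^2(u^2-1)$. So $e^{2r_ju}\le T_j(u)$ on $[-1,1]$. The mean of the trigonometric polynomial $T_j(\cos x)$ is
\[
\tfrac14T_j(1)+\tfrac12T_j(0)+\tfrac14T_j(-1)=\cosh^2r_j\le e^{r_j^2}.
\]

The frequencies of $\prod_{\mathcal J}T_j(u_j)$ are the vectors $\sum c_j\zeta_j$ with integers $|c_j|\le3$. Since $|\zeta_{j+L}|\ge4|\zeta_j|$ and $|\zeta_1|\ge1$, such a vector has length at least $1$ unless every $c_j$ is zero. Fix an integrable $W\ge0$ with $W\ge1$ on $B$ and with $\hat W$ supported in the open unit ball. Then
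\[
\int_Be^g\le\int W\prod_{\mathcal J}T_j(u_j)=\hat W(0)\prod_{\mathcal J}\cosh^2r_j,
\]
which gives the claim.
\end{proof}

In the other two lemmas $d=1$, and $x,x'$ denote independent samples from $\sigma$. We use the identity
\begin{equation}\label{eq:sin}
1-|\hat\sigma(\zeta)|^2=2\,\E\sin^2\big(\pi\zeta(x-x')\big).
\end{equation}

\begin{lemm}\label{lemm:variance}
Let $\zeta\ne0$ and let $\sigma$ be supported in an interval of length $1/(2|\zeta|)$. There is a grid of mesh $\lambda/(2|\zeta|)$ in which, for every $\beta>0$, the entropy of $\sigma$ is at most
\[
\beta\theta^2\big(1-|\hat\sigma(\zeta)|^2\big)+\log\sum_{z\in\Z}e^{-\beta z^2}.
\]
\end{lemm}

\begin{proof}
We have $|\sin\pi t|\ge2|t|$ for $|t|\le\frac12$, so \eqref{eq:sin} gives $1-|\hat\sigma(\zeta)|^2\ge16\zeta^2\operatorname{Var}x$. Let $Z$ be the nearest integer to $2|\zeta|\theta(x-\E x)$. Rounding at most doubles the absolute value, so $\E Z^2\le16\zeta^2\theta^2\operatorname{Var}x$. Now apply \eqref{eq:gibbs} with $g_z=-\beta z^2$.
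\end{proof}

The third lemma is efficient when the coefficients are close to $1$. For an integer $T\ge2$ put
\[
\kappa_T=\min_{1\le\omega\le\theta}\sum_{|j|\le T}4\sin^2(\pi\omega\theta^j)>0.
\]
By compactness, $\kappa_T$ increases to $\kappa(\lambda)$ as $T\to\infty$.

\begin{lemm}\label{lemm:window}
Let $J\ge1$, $T\ge2$, $R=T+L+1$ and $\xi\in\A$. Let $\sigma$ be supported in an interval of length $1$, and put
\[
\gamma=\frac1{\kappa_T}\sum_{j=-R}^{J+R}\big(1-|\hat\sigma(\theta^j\xi)|^2\big).
\]
There is a grid of mesh $\lambda^J$ in which, for every $y\ge1$, the entropy of $\sigma$ is at most
\[
\big(\log y+8\log(\theta^J+2)\big)\gamma+\frac1y.
\]
\end{lemm}

\begin{proof}
The support meets at most $\theta^J+2$ cells of any grid, so we may assume that $\gamma\le\frac18$. Let $s=\lambda^J/4$. If $s\le|t|\le1$, then $\theta^{j}|\xi t|\in[1,\theta]$ for some $j$ with $0\le j\le J+L+1$. Hence
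\[
\sum_{j=-R}^{J+R}4\sin^2(\pi\theta^j\xi t)\ge\kappa_T.
\]
By \eqref{eq:sin} it follows that $\P(|x-x'|\ge s)\le2\gamma$. So there is a point $x_0$ with $\P(|x-x_0|\ge s)\le2\gamma$.

Take the grid which has a cell centred at $x_0$, and let $p\le2\gamma$ be the mass outside this cell. If one of $x,x'$ is outside this cell and the other is at distance less than $s$ from $x_0$, then $|x-x'|\ge s$. Thus $2p(1-2\gamma)\le2\gamma$, and so $p\le\gamma+4\gamma^2<1/e$. The entropy is at most
\[
p\log\frac1p+p+p\log(\theta^J+2)\le\gamma\log\frac1\gamma+8\gamma\log(\theta^J+2).
\]
Finally, $\gamma\log(1/\gamma)\le\gamma\log y+1/y$.
\end{proof}

\section{Proof of the main theorem}\label{section:proofs}

The proofs in this section have a common form. We assume that $\mu_F$ is not absolutely continuous, and we take $\xi$ and $n$ from Proposition \ref{prop:key}. We start from a grid of mesh comparable to $\lambda^n$, in which $Y_n$ has entropy at most $dn\chi+O(1)$. We then refine each cell by the grid that Section \ref{sec:entropy} provides for its conditional law, and we repeat this until the cells have diameter $O(M^{-n})$. The entropy of the last partition is at least $H(Y_n;M^{-n})-O(1)$, and we bound it by the chain rule and \eqref{eq:cond}. The terms $O(1)$ may depend on everything except $n$.

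\subsection{Proof of Theorem \ref{theo:main}}

Fix $J$ and take $\rho=\sqrt d\,\theta^J$ and $w=1$. For $i=n,n+J,n+2J,\dots$ with $i+J\le kn$, refine the cells from mesh $\lambda^i$ to mesh $\lambda^{i+J}$. Apply Lemma \ref{lemm:riesz} to each conditional law, dilated by $\theta^i$, with $\zeta_l=\lambda^i\xi_{i+l}$. We obtain
\[
H(Y_n;M^{-n})\le dkn\chi-\frac1L\sum_{n<j\le kn}\Lambda(n,j)+\frac{Ckn}J+O(1).
\]
By \eqref{eq:key}, the sum is at least $(k-1-\log k-\eps)n-O(1)$ for infinitely many $n$. Letting $\eps\to0$ and $J\to\infty$ gives
\[
h_F(M)\le d\log M-\frac{k-1-\log k}L,
\]
which contradicts \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{theo:line}}

Suppose that $\mu_F$ is not absolutely continuous. We show that the inequality for $h_F(M)$ fails in each case.

\emph{Cases (1) and (2).} Let $\beta(y)=y/\theta^2$ for $y\le\theta^2$, and let $\beta(y)=1+\log(y/\theta^2)$ for $y\ge\theta^2$. Take $\rho=\theta$ and $w=\theta^2\beta$. For $n<j\le kn$, use Lemma \ref{lemm:variance} with $\zeta=\xi_j$ and $\beta=\beta(j/n)$ to refine from mesh $1/(2|\xi_j|)$ to mesh $1/(2|\xi_{j+1}|)$. By \eqref{eq:key},
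\[
h_F(M)\le\chi+\int_1^k\Big(\frac{\theta^2\beta(y)}y+\log\sum_{z\in\Z}e^{-\beta(y)z^2}\Big)dy.
\]
The sum over $z$ is at most $1+\sqrt{\pi/\beta}$, and it is at most $1+3e^{-\beta}$ when $\beta\ge1$. So the integrand is at most $g(\theta^2/y)$, where
\[
g(v)=\begin{cases}3+\frac12\log v,&v\ge1,\\ v(3+\log v^{-1}),&v\le1.\end{cases}
\]
As $\chi\le\int_0^1g(\theta^2/y)\,dy$, we get $h_F(M)\le\int_0^kg(\theta^2/y)\,dy$. For $k\le\theta^2$ this integral equals $\log M-\frac12k(\log k-7)$. For $k\ge\theta^2$ it is at most $\frac12\theta^2(3+\log(k/\theta^2))^2$.

\emph{Cases (3) and (4).} Fix $J$ and $T$, and let $R=T+L+1$. Take $\rho=\theta^{J+R}$ and $w(y)=\log y+8\log(\theta^J+2)$. Let $i$ run over one residue class modulo $J$, subject to $n+R<i\le kn-J-R$. Use Lemma \ref{lemm:window} with $y=i/n$ to refine from mesh $\lambda^i$ to mesh $\lambda^{i+J}$. Since $U=\pm1$, we have $|\hat\sigma(\theta^j\xi)|=|\hat\sigma(\xi_j)|$. Therefore
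\[
H(Y_n;M^{-n})\le n\chi+\sum_i\Big(\frac ni+\frac{w(i/n)}{\kappa_T}\sum_{j=i-R}^{i+J+R}\big(1-\Lambda(n,j)\big)\Big)+O(1).
\]
Average this over the $J$ residue classes. Each $j$ occurs for at most $J+2R+1$ values of $i$, and for these $w(i/n)=w(j/n)+O(1/n)$. So \eqref{eq:key} gives
\begin{equation}\label{eq:window}
h_F(M)\le\chi+\frac{\log k}J+\frac{J+2R+1}{J\kappa_T}\Big(\frac{(\log k)^2}2+8\log(\theta^J+2)\log k\Big).
\end{equation}

For (3), choose $T$ with $\kappa_T>K$, and then choose $J$ with $(J+2R+1)/(J\kappa_T)\le1/K$.

For (4), let $\chi$ be small and take $J=T=\lfloor(\log\chi^{-1})/(2\chi)\rfloor$. Then $R\le2T$ and $\theta^J\le\chi^{-1/2}$. For $\omega\in[1,\theta]$, the function $f(x)=\cos(2\pi\omega e^{\chi x})$ has derivative $O(\chi^{1/2})$ on $[0,T]$, and
\[
\int_0^Tf(x)\,dx=\frac1\chi\int_1^{e^{\chi T}}\frac{\cos2\pi\omega u}u\,du=O(\chi^{-1}).
\]
Hence $\sum_{j=0}^T(2-2f(j))=(2+o(1))T$ as $\chi\to0$, and so $\kappa_T\ge T$. Now \eqref{eq:window} gives
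\[
h_F(M)\le\chi+\frac CT\log k\,(\log k+\log\chi^{-1}).
\]
For $k\ge2$ this contradicts (4), provided the constant in (4) is large enough. \qed

\subsection{Proof of the result for Bernoulli convolutions}

\begin{proof}[Proof of Theorem \ref{theo:bernoulli}]
If $\lambda$ is $M$-separated, then $M_F\le M$ and $h_F=\log2$. So $h_F(M)=\log2$, and \eqref{eq:b1} is \eqref{eq:main}.

Now assume \eqref{eq:b2}, and put $a=\log\log M$ and $b=\log\chi^{-1}$. Then $\log k=a+b$ and $\chi\le2c(\log a)/a^2\le 2c/a$. For small $c$ we have $b\ge\log a$, and
\[
\chi\log k\,\Big(1+\frac{\log k}b\Big)=\chi\Big(3a+2b+\frac{a^2}b\Big)\le8c+2\chi\log\chi^{-1}.
\]
This tends to zero with $c$, so Theorem \ref{theo:line}(4) applies.
\end{proof}

\section{Examples of singular self-similar measures}\label{sec:examples}

Write $\|x\|$ for the distance from $x$ to $\Z$. Pisot's theorem \cite[Chapter I]{Sal} states that if $\theta>1$, $\omega\ne0$ and $\sum_{j\ge0}\|\omega\theta^j\|^2<\infty$, then $\theta$ is a Pisot number and $\omega\in\mathbb Q(\theta)$. In that case $\omega\theta^j$ is exponentially close to its trace. The traces have bounded denominators, so they are eventually integers. Thus
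\begin{equation}\label{eq:exp}
\|\omega\theta^j\|\le Ce^{-c|j|}\qquad(j\in\Z).
\end{equation}
Conversely, if $\theta$ is a Pisot number, then \eqref{eq:exp} holds for $\omega=1$.

For the rest of the paper $\theta$ is a Pisot number and $\kappa=\kappa(\lambda)$. By Fatou's lemma the infimum defining $\kappa$ is attained, and we fix a minimiser $\omega$.

We also use Garsia's separation bound \cite{Gar}. Let $f$ be an integer polynomial of degree at most $m$ whose coefficients are bounded by $R\ge1$. Then
\begin{equation}\label{eq:garsia}
f(\lambda)=0\qquad\text{or}\qquad|f(\lambda)|\ge cR^{1-\deg\theta}\lambda^m.
\end{equation}
Indeed, $\theta^mf(\lambda)$ is an algebraic integer whose other conjugates are $O(R)$.

\subsection{The construction}

Let $a\in[\frac12,1)$. Let $\delta>0$ be so small that $p=a\delta/\kappa$ satisfies $4p<1-a$, and let $Q\ge1$ be an integer. Put
\[
m_j=\lceil e^{\delta j}\rceil\quad(j\ge1),\qquad t_i=\sum_{j\equiv i\ (\mathrm{mod}\ Q)}\lambda^{m_j}\quad(i\in\Z/Q\Z).
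\]
Let $F$ be the system on $\R$ with $A=\lambda$ and with digits
\[
X_l=D_l+\sum_{i\in\Z/Q\Z}B_{l,i}t_i.
\]
Here all the $B_{l,i}$ and $D_l$ are independent. Each $B_{l,i}$ is $1$ with probability $p$ and $0$ otherwise. The $D_l$ are copies of a bounded integer valued random variable $D$ with $\E e(\omega\theta^jD)\ne0$ for all $j\in\Z$. For example, we may take $D=0$.

\begin{lemm}\label{lemm:singular}
The measure $\mu_F$ is singular.
\end{lemm}

\begin{proof}
Constants in this proof may depend on $F$. Let $c_u=\E e(\omega\theta^uY_\infty)$ for $u\ge1$. Then
\[
|c_u|^2=\prod_{l\le u}|\E e(\omega\theta^lD)|^2\ \prod_{l\le u}\prod_i\big(1-4p(1-p)\sin^2(\pi\omega\theta^lt_i)\big).
\]
By \eqref{eq:exp}, the first product is bounded below. Put $\alpha_l=2|\sin\pi\omega\theta^l|$, so that $\sum\alpha_l^2=\kappa$ and $2|\sin\pi\omega\theta^lt_i|\le\sum_{j\equiv i}\alpha_{l-m_j}$. By \eqref{eq:exp} and the growth of $m_j$, we have $\sum_{j\ne j'}\sum_l\alpha_{l-m_j}\alpha_{l-m_{j'}}<\infty$. Therefore
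\[
\sum_{l\le u}\sum_i4\sin^2(\pi\omega\theta^lt_i)\le\kappa\,\#\{j:m_j\le u\}+O(1)\le\frac\kappa\delta\log u+O(1).
\]
Since $1-z\ge e^{-z/(1-4p)}$ for $0\le z\le4p$, we get $|c_u|^2\ge cu^{-a'}$, where $a'=a/(1-4p)<1$.

Let
\[
T(x)=\sum_{u=1}^N\bar c_ue(\omega\theta^ux)\qquad\text{and}\qquad\Sigma=\E T(Y_\infty)=\sum_{u=1}^N|c_u|^2\ge cN^{1-a'}.
\]
Let $I$ be a bounded interval containing the support of $\mu_F$. The frequencies of $T$ are uniformly separated, so $\int_I|T|^2\le C\Sigma$. Hence the set $E_N=\{x\in I:|T(x)|\ge\Sigma/2\}$ has Lebesgue measure $O(1/\Sigma)$.

Put $b_l=\|\omega\theta^l\|+\sum_j\|\omega\theta^{l-m_j}\|$, so that $\sum_{l\le N}b_l=O(\log N)$. Changing the single digit $X_l$ changes $T(Y_\infty)$ by at most $C\sum_{u\le N}|c_u|b_{u-l}$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance of a function of independent variables by half the sum of the mean square changes caused by resampling one of them. Together with Young's inequality it gives
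\[
\operatorname{Var}T(Y_\infty)\le C\sum_{l\ge0}\Big(\sum_{u=1}^N|c_u|b_{u-l}\Big)^2\le C\Sigma(\log N)^2=o(\Sigma^2).
\]
So $\mu_F(E_N)\to1$, while the Lebesgue measure of $E_N$ tends to $0$.
\end{proof}

\begin{lemm}\label{lemm:sep}
We have $\log M_F\le\chi(2+3e^{(Q+1)\delta}/\delta)$. For large $n$, the value of $Y_n$ determines $\sum_{l<n}B_{l,i}\lambda^l$ for every $i$.
\end{lemm}

\begin{proof}
The difference between the values of $Y_n$ for two choices of the $D_l$ and $B_{l,i}$ has the form
\[
\Delta=f(\lambda)+\sum_{j\ge1}f_{j\bmod Q}(\lambda)\lambda^{m_j}.
\]
Here $f$ and the $f_i$ are integer polynomials of degree less than $n$ with bounded coefficients. If every $f_i(\lambda)$ is zero, then $\Delta=0$ or $|\Delta|\ge c\lambda^n$ by \eqref{eq:garsia}.

Otherwise, let $j_0$ be the least $j$ with $e^{\delta j}\ge3n/\delta$, so that $m_{j+1}-m_j\ge3n-1$ for $j\ge j_0$. Let $\Delta^{(j)}$ be the sum above truncated after the term $j$. Some $j\in[j_0,j_0+Q]$ has $\Delta^{(j)}\ne0$. This truncation is a polynomial in $\lambda$ of degree less than $m_j+n$ with coefficients $O(\log n)$. So $|\Delta^{(j)}|\ge\lambda^{m_j+n+o(n)}$ by \eqref{eq:garsia}, while $\Delta-\Delta^{(j)}=O(\lambda^{m_j+3n})$. Hence $|\Delta|\ge\lambda^{m_j+2n}$ for large $n$. Since $m_j\le3e^{(Q+1)\delta}n/\delta+1$, both claims follow.
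\end{proof}

To estimate the entropy, write $Y_n=\sum_{s\ge0}Z_s\lambda^s$, where
\[
Z_s=D_s\mathbf 1_{s<n}+\sum_{j\,:\,s-n<m_j\le s}B_{s-m_j,\,j\bmod Q}.
\]
We have $Z_s=O(\log n)$ uniformly in $s$. So discarding the terms with $s>kn$ changes $H(Y_n;M^{-n})$ by $o(n)$.

Fix $\eta\in(0,1]$. For $(1+\eta)n<s\le kn$, only indices $j$ with $\eta n<m_j\le kn$ occur in $Z_s$. If $Q$ is large in terms of $\delta$, $\eta$ and $k$, then these indices are distinct modulo $Q$. In that case no variable $B_{l,i}$ occurs twice. Thus the $Z_s$ with $(1+\eta)n<s\le kn$ are independent binomial variables with success probability $p$, and their means $v_s$ satisfy
\begin{equation}\label{eq:means}
\Big|v_s-\frac a\kappa\log\frac s{s-n}\Big|\le p.
\end{equation}

\subsection{Examples with a Pisot base}

\begin{lemm}\label{lemm:detect}
Let $(Z_s)$ be independent binomial variables indexed by a finite set of integers. Suppose that their means satisfy $0<v_s\le C_0$ and $v_{s'}\le C_0(1+|s-s'|)v_s$. Then
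\[
H\Big(\sum_sZ_s\lambda^s\Big)\ge\sum_sv_s\Big(\log\frac1{v_s}-C\Big),
\]
where $C$ depends only on $\lambda$ and $C_0$.
\end{lemm}

\begin{proof}
Let $Y=\sum Z_s\lambda^s$. By independence, $H(Y)$ is at least the sum of the mutual informations $I(Z_s;Y)$. It suffices to show that $I(Z_s;Y)\ge v_s(\log(1/v_s)-C)$, and for this we may assume that $v_s$ is small.

Multiplying $\omega$ by a power of $\theta$, we may assume that $\|\omega\|=2\tau>0$. Let $E$ be the event that $\|\omega\theta^sY\|\ge\tau$, and let $R=\sum_{s'\ne s}Z_{s'}\|\omega\theta^{s-s'}\|$. Then $R$ is independent of $Z_s$, and $\E R\le Cv_s$ by \eqref{eq:exp}. When $R<\tau$, the event $E$ fails if $Z_s=0$ and holds if $Z_s=1$. So Markov's inequality gives $\P(E)\le Cv_s$ and $\P(E\mid Z_s=1)\ge1-Cv_s$.

Write $I(Z_s;\mathbf 1_E)$ as an average of relative entropies over the values of $Z_s$, and keep only the value $1$. This gives
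\[
I(Z_s;Y)\ge\P(Z_s=1)\Big(\P(E\mid Z_s=1)\log\frac1{\P(E)}-\log2\Big).
\]
The claim follows because $v_s(1-v_s)\le\P(Z_s=1)\le v_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:pisot}]
Since $\log k\sim\log\log M$, Theorem \ref{theo:line}(3) gives the upper bound for $h^*$. This settles the case $\kappa(\lambda)=\infty$. For the lower bounds we use the construction with $D=0$. By Lemmas \ref{lemm:singular} and \ref{lemm:sep}, $\mu_F$ is singular and $M_F<\infty$.

Let $k>2$, and take $\eta=1$, $\delta\le1/(2k)$ and $Q$ large. Put
\[
Y'=\sum_{2n<s\le kn}Z_s\lambda^s\qquad\text{and}\qquad Y''=\sum_{s\le2n}Z_s\lambda^s.
\]
By \eqref{eq:garsia} we have $H(Y'')\le2\chi n+o(n)$ and $H(Y';M^{-n})\ge H(Y')-o(n)$. Hence
\[
H(Y_n;M^{-n})\ge H(Y')-2\chi n-o(n).
\]
For $2n<s\le kn$, \eqref{eq:means} gives
\[
\frac{an}{2\kappa s}\le\frac a\kappa\Big(\frac ns-\delta\Big)\le v_s\le\frac{3an}{\kappa s}.
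\]
So Lemma \ref{lemm:detect} applies with $C_0$ depending only on $\lambda$. It gives
\[
h_F(M)\ge\frac a\kappa\int_2^k\Big(\frac1y-\delta\Big)\log y\,dy-C(1+\log k)\ge\frac a{2\kappa}(\log k)^2-C'(1+\log k),
\]
where $C'$ depends only on $\lambda$. As $a$ may be taken arbitrarily close to $1$, this proves the first assertion.

For the second assertion, fix $a$ and take $Q=\lceil\delta^{-1}\log\delta^{-1}\rceil$. By Lemma \ref{lemm:sep}, $\log M_F\le C_1\delta^{-2}$, where $C_1$ depends only on $\lambda$. By the second part of that lemma, and by Lemma \ref{lemm:detect} applied to each of the $Q$ independent sums $\sum_{l<n}B_{l,i}\lambda^l$,
\[
h_F\ge Qp\Big(\log\frac1p-C\Big)\ge\Big(\frac a\kappa-o(1)\Big)(\log\delta^{-1})^2\qquad(\delta\to0).
\]
Given a large $M$, choose $\delta$ with $C_1\delta^{-2}=\log M$. Then $\log\delta^{-1}\sim\frac12\log\log M$. Letting $a\to1$ completes the proof.
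\end{proof}

\subsection{Examples with an integer base}

Let $\theta=q$ be an integer. By \eqref{eq:exp}, $\omega q^j$ is an integer for large $j$. So we may assume that $\omega$ is an integer not divisible by $q$. Then $\|\omega q^{-l}\|\ge q^{-l}$ for $l\ge1$. Hence we may take $\omega=1$, and
\begin{equation}\label{eq:kappaq}
\kappa=\sum_{l\ge1}4\sin^2(\pi q^{-l})\in[16q^{-2},53q^{-2}].
\end{equation}

Let $W_J=\sum_{l<J}\Pi_lq^l$, where $\Pi_0,\Pi_1,\dots$ are independent Poisson variables with mean $v$. Put
\[
\mathcal E_J(v)=H(W_J\bmod q^J)-H(W_J\bmod q^{J-1}).
\]
This is the entropy of the leading base $q$ digit of $W_J\bmod q^J$ given the other digits. It does not change if a constant is added to $W_J$. Conditioning on $\Pi_0$ therefore shows that $\mathcal E_{J+1}\ge\mathcal E_J$. Let $\mathcal E=\lim\mathcal E_J$.

\begin{lemm}\label{lemm:poisson}
Let $v(y)=\kappa^{-1}\log\frac y{y-1}$. Then
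\[
h^*(1/q,M)\ge\log q+\int_1^k\mathcal E(v(y))\,dy.
\]
\end{lemm}

\begin{proof}
Let $D$ be $0$ with probability $\eta$, and otherwise uniform on $\{0,\dots,q-1\}$. Then $\E e(q^jD)$ is $1$ for $j\ge0$, is $\eta$ for $j=-1$, and has positive imaginary part for $j\le-2$. So $D$ is allowed in the construction. Take $Q$ large.

Let $d_s$ be the base $q$ digit of $\sum_{s'\le kn}Z_{s'}q^{-s'}$ in the place $q^{-s}$. Then
\[
H(Y_n;M^{-n})\ge\sum_{0\le s\le kn}H\big(d_s\mid(d_{s'})_{s'>s}\big)-o(n).
\]
For $s<n$, condition further on all the $B_{l,i}$ and on the $D_{s'}$ with $s'>s$. This shows that the term $s$ is at least $H(D)$.

For $(1+\eta)n<s\le kn-J$, condition further on the $Z_{s'}$ with $s+J\le s'\le kn$. Then $d_s,\dots,d_{s+J-1}$ are the digits of $W+c$ modulo $q^J$, where $W=\sum_{l<J}Z_{s+l}q^{J-1-l}$ and the carry $c$ is fixed. So the term $s$ is at least $H(W\bmod q^J)-H(W\bmod q^{J-1})$. By \eqref{eq:means} and the Poisson approximation to the binomial distribution, this is uniformly close to $\mathcal E_J(av(s/n))$ when $\delta$ is small and $n$ is large. Hence
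\[
h^*(1/q,M)\ge H(D)+\int_{1+\eta}^k\mathcal E_J(av(y))\,dy.
\]
Now let $a\to1$, $\eta\to0$ and $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:integer}]
The upper bounds for $h^*$ are Theorem \ref{theo:main}, with $L=1$, and cases (1) and (2) of Theorem \ref{theo:line}. For the lower bounds we use Lemma \ref{lemm:poisson} and the formula
\begin{equation}\label{eq:poissonF}
|\E e(bW_J/q^J)|^2=\exp\Big(-v\sum_{l=1}^J4\sin^2(\pi bq^{-l})\Big)\qquad(b\in\Z).
\end{equation}

(1) It suffices to show that $\log q-\mathcal E(t/\kappa)\le(1+o(1))e^{-t}$ as $t\to\infty$, because $e^{-t}=1-1/y$ when $t/\kappa=v(y)$. Take $J=\lceil\log t\rceil$, so that $q^J=t^{O(1)}$. Let $f$ be the density of $W_J$ with respect to the uniform probability measure on $\Z/q^J\Z$. Let $\bar f$ be its average over the cosets of the subgroup of order $q$.

If $b\not\equiv0\pmod{q^J}$, then some term of the sum in \eqref{eq:poissonF} is at least $4\sin^2(\pi/q)$. So the non-trivial Fourier coefficients of $f$ are exponentially small in $t$, and $f$ and $\bar f$ tend to $1$ uniformly. Hence
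\[
\log q-\mathcal E_J=\int f\log\frac f{\bar f}=\Big(\frac12+o(1)\Big)\int(f-\bar f)^2=\Big(\frac12+o(1)\Big)\sum_{q\nmid b}|\hat f(b)|^2.
\]
For $b=\pm1$ the sum in \eqref{eq:poissonF} is $\kappa-O(q^{-2J})=\kappa-o(1/t)$. So each of these two frequencies contributes $(1+o(1))e^{-t}$ to the last sum.

For any other $b$ with $q\nmid b$, we have $\|bq^{-l}\|\ge q^{-l}$ for all $l$. Take the least $l\le J$ with $b\not\equiv\pm1\pmod{q^l}$. If $l=1$, then $\|b/q\|\ge2/q$. If $l\ge2$, then $\|bq^{-l}\|\ge q^{-1}-q^{-2}\ge q^{-l}+2q^{-2}$. In both cases the sum in \eqref{eq:poissonF} exceeds its value at $b=1$ by at least a positive constant depending only on $q$. There are $t^{O(1)}$ such $b$, so together they contribute $o(e^{-t})$.

(2) By \eqref{eq:kappaq} we have $v(y)\ge q^2/(53y)$. Jensen's inequality, Parseval's identity and \eqref{eq:poissonF} give
\[
\log q-\mathcal E_1(v)\le\log\sum_{b\bmod q}e^{-4v\sin^2(\pi b/q)}\le\log\Big(1+\frac q{\sqrt v}\Big).
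\]
For $v=v(y)$ this is at most $\frac12\log y+3$. Integrating gives $\log M-h^*\le\frac12k\log k+3k$.

(3) For $y\ge q^2/2$, the number $v=v(y)$ satisfies $q^2/(53y)\le v\le q^2/(8y)\le\frac14$. The probability that $\Pi_0\equiv1\pmod q$ lies between $ve^{-v}$ and $v$. Therefore
\[
\mathcal E_1(v)\ge ve^{-v}\log\frac1v\ge c\,\frac{q^2}y\log\frac{8y}{q^2}.
\]
Integrating over $[q^2/2,k]$ gives $h^*\ge\frac c2q^2(\log(2k/q^2))^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{CFMZ1} G. Cheng, X. Fang, X. Ma and H. Zhang, \emph{Absolute continuity and sharp $L^r$ thresholds for rational Bernoulli convolutions}, arXiv:2612.33422.

\bibitem{CFMZ2} G. Cheng, X. Fang, X. Ma and H. Zhang, \emph{Absolute continuity and sharp integrability thresholds for algebraic Bernoulli convolutions outside the Salem case}, arXiv:2612.39357.

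\bibitem{Erd} P. Erd\H{o}s, \emph{On a family of symmetric Bernoulli convolutions}, Amer. J. Math. 61 (1939), 974--976.

\bibitem{Gar} A. M. Garsia, \emph{Arithmetic properties of Bernoulli convolutions}, Trans. Amer. Math. Soc. 102 (1962), 409--432.

\bibitem{Hoc} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. (2) 180 (2014), 773--822.

\bibitem{Kit} S. Kittle, \emph{Absolutely continuous self-similar measures with exponential separation}, arXiv:2103.12684.

\bibitem{KK} S. Kittle and C. Kogler, \emph{On absolute continuity of inhomogeneous and contracting on average self-similar measures}, arXiv:2409.18936.

\bibitem{KKp} S. Kittle and C. Kogler, \emph{On $L^p$ density of self-similar measures and Bernoulli convolutions}, arXiv:2611.17277.

\bibitem{NPS} F. Nazarov, Y. Peres and P. Shmerkin, \emph{Convolutions of Cantor measures without resonance}, Israel J. Math. 187 (2012), 93--116.

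\bibitem{OAI} OpenAI, \emph{Arithmetic classification and non-Pisot singularity for Bernoulli convolutions}, preprint, github.com/openai/math, 2026.

\bibitem{PSS} Y. Peres, W. Schlag and B. Solomyak, \emph{Sixty years of Bernoulli convolutions}, Fractal geometry and stochastics II, Progr. Probab. 46, Birkh\"auser, 2000, 39--65.

\bibitem{Sal} R. Salem, \emph{Algebraic numbers and Fourier analysis}, D. C. Heath, Boston, 1963.

\bibitem{Shm} P. Shmerkin, \emph{On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. 24 (2014), 946--958.

\bibitem{SV} K. Simon and L. V\'ag\'o, \emph{Singularity versus exact overlaps for self-similar measures}, Proc. Amer. Math. Soc. 147 (2019), 1971--1986.

\bibitem{Sol} B. Solomyak, \emph{On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem)}, Ann. of Math. (2) 142 (1995), 611--625.

\bibitem{Var} P. P. Varj\'u, \emph{Absolute continuity of Bernoulli convolutions for algebraic parameters}, J. Amer. Math. Soc. 32 (2019), 351--397.

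\end{thebibliography}

\end{document}
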